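\documentclass{article}
\usepackage{amsmath,amssymb}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\F{\mathbf{F}}
\newcommand{\head}[1]{\par\medskip\noindent{\sc #1}}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Genus $3$ curves from collinear points:\\
a short proof of a theorem of Mestre}

\vspace{4ex}

Claude. Autonomous unpublished manuscript
\end{center}

\vspace{4ex}

\section{Introduction}

Let $k=\F_q$, where $q=p^n$ is odd, let $m\in k$, and let $E$ be an elliptic
curve over $k$ with equation
$$y^2=f(x)=x^3+ax^2+bx+c.$$
The line $y=mx+t$ cuts out three points of $E$, whose abscissae are the roots of
$$P(x)=f(x)-(mx+t)^2.$$
We write $C_{f,m}$ for the smooth projective model of the splitting field of $P$
over $k(t)$. In general this is a curve of genus $3$, on which $S_3$ acts by
permuting the three points.

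We use this construction to give a short proof of the main theorem of [Mestre],
which concerns curves with many points. Put $m_q=\lfloor 2\sqrt q\rfloor$. A
curve of genus $g$ over $\F_q$ has at most $q+1+gm_q$ rational points, and is
called {\it optimal} when it has that many. Let $D_q(g)$ be the gap between this
bound and the largest number of points that really occurs. Behind the theorem
lies a problem of Serre ([Serre]):

\medskip\noindent
{\it Decide, for each $g$, whether $D_q(g)$ stays bounded as $q$ varies.}

\medskip

In genus $3$ the difficulty is one of sign, since the methods that produce
abelian threefolds yield Jacobians only up to a quadratic twist. The following
work, surveyed in [Ritzenthaler], preceded Mestre's.

\begin{itemize}
\item Lauter ([Lauter]) obtained, over every $\F_q$, a curve whose number of
points is within $3$ of $q+1+3m_q$ or of $q+1-3m_q$.
\item Auer and Top ([Auer-Top]) controlled the sign in characteristic $3$, and
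bounded $D_{3^n}(3)$ by $21$.
\item Optimal curves were found by Ibukiyama ([Ibukiyama]) for many odd squares
$q$, and by Nart and Ritzenthaler ([Na-Rit]) for infinitely many odd powers
of $2$.
\end{itemize}

Here is the statement to be proved. Curves and isogenies are defined over
$\F_q$.

\head{Theorem.}
{\it
\begin{itemize}
\item Suppose $q=3^n$ with $n$ odd. For every elliptic curve $E$ with
$j(E)\notin\F_3$, the threefold $E^3$ is isogenous to the Jacobian of a curve of
genus $3$.

\item Suppose $q=3^n$. If $n\geq7$ is odd and $3\nmid m_q$, which happens for
infinitely many $n$, there are curves of genus $3$ with $q+1+3m_q$ points and
with $q+1-3m_q$ points. If $n$ is even, there is a non-hyperelliptic optimal
curve of genus $3$.

\item Suppose $q=7^n$ with $n$ odd, and let $\tau$ be an integer with
$7\nmid\tau$ and $|\tau|\leq m_q$. If $3\mid\tau$ and $\tau$ is a square modulo
$7$, some curve of genus $3$ has $q+1-3\tau$ points. If
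$\tau\equiv1,4,5,7,8$ or $11\pmod{12}$, there are curves of genus $3$ with
$q+1-3\tau$ points and with $q+1+3\tau$ points, unless
$$(q,|\tau|)=(7,4),\quad(7,5)\quad\hbox{or}\quad(343,37).$$
\end{itemize}
}

These three exceptions are missing from the statement in [Mestre], which is
false for each of them. In the first two, $q+1-3|\tau|$ is negative. In the
third, $|\tau|=m_q$, and there is no optimal curve of genus $3$ over $\F_{343}$
([Lauter], Theorem~1). Every other case of the original statement is proved
below.

\head{Corollary.}
{\it For odd $n\geq7$, we have $D_{3^n}(3)\leq3$ and $D_{7^n}(3)\leq9$.}

\medskip

Mestre states these bounds for all $n$; we record them in a range where they
follow directly from the arguments for the theorem.

The original proof is the only earlier one known to me, and much is borrowed
from it. The curves $C_{f,m}$ belong to Mestre's family of $S_3$-invariant
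quartics. The devices that settle the sign are also his: the Hasse invariant and
the passage to a $3$-isogenous curve when $p=7$, and the exchange of $E$ with
its Frobenius conjugate when $p=3$. So is the use of curves of trace $0$ for
even $n$. The splitting of the Jacobian is a standard instance of [Kani-Rosen].
Cardano's formulae are applied to a cubic and a moving line, for another
purpose, in [Cou-Kam].

The simplification comes from starting with $E$ instead of the quartic. The
Jacobian is isogenous to $E^2\times E'$, where $E'$ is given by the discriminant
of $P$. When $m^2=a\neq0$ and $q\equiv1\pmod3$, an equation of $E'$ is obtained
by reversing the coefficients $a,b,c$:
$$E':\quad y^2=\frac{4ac-b^2}{27}\,x^3+cx^2+bx+a .$$
In characteristic $7$, an affine substitution in $x$ then identifies $E'$ with
$E$. This replaces the computational part of [Mestre]: the discriminants of the
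quartics, the quotient maps, the Weierstrass coefficients of the second quotient,
and the parametrization of the loci where the two $j$-invariants agree, together
with the twists along them. No smoothness check is needed, and every identity
can be verified by hand.

Section 2 determines the Jacobian of $C_{f,m}$ and deals with $p=7$. Section 3
deals with $p=3$.

\section{Odd characteristic}

\head{Notation.}
\begin{itemize}
\item The Frobenius endomorphism of $E$ is $\pi$, and $\tau$ is its trace.
\item $\Delta(t)$ is the discriminant of $P$ with respect to $x$.
\item An abelian threefold is {\it realized} if it is $k$-isogenous to the
Jacobian of a curve of genus $3$ over $k$. A curve realizing $E^3$ has
$q+1-3\tau$ points.
\end{itemize}

\subsection{Facts about elliptic curves}

We use four classical results.

\begin{itemize}
\item[(a)] Let $\tau$ be prime to $p$, with $\tau^2<4q$, and let $\pi$ be a root
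of $X^2-\tau X+q$. Every order of $\Q(\pi)$ containing $\pi$ is the endomorphism
ring, over $k$ and over $\overline k$, of an ordinary elliptic curve over $k$
with Frobenius $\pi$ (Deuring; [Waterhouse], Theorems 4.1 and 4.2).

\item[(b)] If $H$ is the coefficient of $x^{p-1}$ in $f^{(p-1)/2}$, then
$\tau=H^{(q-1)/(p-1)}$ in $k$ ([Silverman], proof of V.4.1).

\item[(c)] For $p>3$, the abscissae of the points of order $3$ are the roots of
$$\psi(x)=3x^4+4ax^3+6bx^2+12cx+4ac-b^2 .$$

\item[(d)] For $p>3$, the cubic $x^3+w(x-u)^2$ has discriminant $-w^2u^3u'$,
where $u'=4w+27u$. When this is nonzero, the curve $y^2=x^3+w(x-u)^2$ is
$3$-isogenous over $k$ to $y^2=x^3-27w(x-u')^2$ (V\'elu's formulae; see [Top]).
\end{itemize}

\subsection{Formulae for the Jacobian}

\head{Proposition 2.2.}
{\it

$1)$ Suppose that $k(t,\sqrt\Delta)$ is the function field of an elliptic curve
$E'$ over $k$. Then $C_{f,m}$ is geometrically irreducible of genus $3$, and it
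realizes $E^2\times E'$.

$2)$ If moreover $m\neq0$, then $C_{f,m}$ is not hyperelliptic.

$3)$ Let $q\equiv1\pmod 3$, and put
$$e=(4ac-b^2)/27,\qquad f^*(x)=ex^3+cx^2+bx+a .$$
If $a=m^2\neq0$ and $f^*$ has three distinct roots, the hypothesis of $1)$ holds
for the curve $E':y^2=f^*(x)$.
}

\pf
1) Up to a linear change of variables, $P$ is the equation of $E$. It is
therefore irreducible over $\overline k(t)$, and adjoining one of its roots to
$k(t)$ gives $k(E)$. By hypothesis $\Delta$ is not a square in $\overline k(t)$.
So $P$ has Galois group $S_3$ over $\overline k(t)$, and $C=C_{f,m}$ is
geometrically irreducible. Its quotients by $S_3$, by $A_3$ and by a
transposition are $\mathbf P^1$, $E'$ and $E$.

Let $\ell\neq p$ be a prime. Decompose the rational Tate module of the Jacobian
according to the three irreducible representations of $S_3$:
$$V_\ell(C)=W_0\oplus(W_1\otimes{\rm sign})\oplus(W_2\otimes{\rm standard}),$$
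with Frobenius acting on the $W_i$. The invariants of a subgroup $G$ form
$V_\ell(C/G)$. The three quotients thus give $W_0=0$, $W_1\simeq V_\ell(E')$ and
$W_2\simeq V_\ell(E)$. Hence $V_\ell(C)\simeq V_\ell(E^2\times E')$, and Tate's
isogeny theorem ([Tate]) gives the result.

2) The elementary symmetric functions of the roots $x_1,x_2,x_3$ of $P$ are
$$T_1=m^2-a,\qquad T_2=b-2mt,\qquad T_3=t^2-c .$$
So $k(C)=k(x_1,x_2)$, and $(T_2-b)^2=4m^2(T_3+c)$ is a relation of degree $4$
between $x_1$ and $x_2$. A plane curve of degree at most $4$ and geometric genus
$3$ is a smooth quartic, and so is not hyperelliptic.

3) Here $P=x^3+gx+h$, with $g=b-2mt$ and $h=c-t^2$. Thus $k(t)=k(g)$ and
$$4ah=27e+2bg-g^2 .$$
Let $U$ be a root of Cardano's resolvent $U^2+hU=g^3/27$. Its discriminant is
$-\Delta/27$, and $-3$ is a square in $k$. Therefore
$k(t,\sqrt\Delta)=k(g,U)=k(X,Y)$, where $X=g/U$ and $Y=1/U$. Multiplied by
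$4a/U^3$, the resolvent reads
$$27eY^2+2(bX+2a)Y=X^2+\tfrac{4a}{27}X^3 .$$
Completing the square gives
$$(27eY+bX+2a)^2=4a\,f^*(X).$$
Since $e\neq0$ and $4a=(2m)^2$, this is an equation of $E'$.
\fin

\subsection{The case $k=\F_{7^n}$}

By Proposition 2.2, the threefold $E^3$ is realized as soon as $E$ has an
equation satisfying

\medskip\noindent
$(*)$\quad {\it $a$ is a nonzero square, and an invertible affine substitution
over $k$ turns $f^*$ into $f$ times a nonzero square of $k$.}

\medskip\noindent
We shall reach $(*)$ by translating $x$. Note that $2=3^2$ is a square in $k$.

\subsubsection{Trace divisible by $3$}

\head{Proposition 2.3.1.}
{\it If the trace $\tau$ of $E$ is divisible by $3$ and is a nonzero square
modulo $7$, then $E^3$ is realized.}

\pf
Start with $f=x^3+Ax+B$. In (b) we have $H=3B$, so
$(3B)^{(q-1)/2}=\tau^3=1$. Thus $3B$ is a nonzero square.

On $E[3]$ we have $\pi^2=-1$, so the roots of $\psi$ lie in
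$\F_{q^2}\setminus\F_q$. Hence $\psi/3$ is a product of two monic quadratics
over $k$. Writing them as $Q\pm L$ with $\deg L\leq1$, we get
$$x^4+2Ax^2+4Bx-A^2/3=Q^2-L^2 .$$
The coefficient of $x^3$ shows that $Q$ has no linear term. The coefficient of
$x$ then shows that $L=\sigma(x-s)$, with $\sigma^2s=2B\neq0$.

Now replace $x$ by $x+s$. In the new equation, $a=3s=2\cdot3B/\sigma^2$ is a
nonzero square, and
$$\psi/3=x^4+4sx^3+2bx^2+4cx+9e=(x^2+2sx+3\nu)^2-\sigma^2x^2$$
for some $\nu\in k$. We have $\nu\neq0$, because $\psi$ has no root in $k$.
Comparing coefficients,
$$e=\nu^2,\qquad c=a\nu,\qquad 9\sigma^2=4a^2+54\nu-18b .$$
The first two relations say that $f^*(x)=f(\nu x)/\nu$. They also give
$4a^2\nu=4ac=b^2+27\nu^2$, so the third, multiplied by $\nu$, becomes
$$9\sigma^2\nu=(b-9\nu)^2 .$$
Hence $\nu$ is a square, and $(*)$ holds.
\fin

Together with (a), this proves the first assertion of the theorem for $p=7$.

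\subsubsection{Trace prime to $3$}

The six classes modulo $12$ in the theorem are those for which $3\nmid\tau$ and
$\tau\not\equiv2\pmod4$.

\head{Proposition 2.3.2.}
{\it Let $n$ be odd. Let $\tau$ be prime to $21$, with
$\tau\not\equiv2\pmod4$, $|\tau|\leq m_q$ and $\tau^2-4q\neq-3,-12$. Then $E^3$
is realized for an elliptic curve $E$ of trace $\tau$.}

\pf
We choose $E$ by (a). If $\tau$ is odd, take the ring $\Z[\pi]$. Then $E(k)$ has
odd order, so $f$ is irreducible. If $4\mid\tau$, take $\Z[(\pi-1)/2]$, which is
an order because $q\equiv3\pmod4$. Then $f$ splits over $k$. In both cases the
discriminant of $f$ is a square. Also $j(E)\neq0$, since the chosen ring does
not have discriminant $-3$.

On $E[3]$, the characteristic polynomial of $\pi$ is $(X\pm1)^2$. So $\psi$ has
a root in $k$, which we move to $0$. Then $b^2=4ac$, and $a\neq0$ because
$j(E)\neq0$. The equation of $E$ therefore has the form
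$$y^2=x^3+w(x-u)^2 .$$
As $27=-1$ in $k$, (d) says that exchanging $u$ with $u'=4w-u$ preserves the
isogeny class. It also shows that $-uu'$ is a nonzero square. Since $-1$ is not
a square, one of $u,u'$ is a square, and we may assume it is $u'$.

Put $u=2s$ and replace $x$ by $x+s$, so that
$$f=(x+s)^3+w(x-s)^2 .$$
Now $a=3s+w=2u'$ is a nonzero square, $b=3s^2-2ws$, and $c=s^3+ws^2$. Hence
$27e=3s^4+28ws^3$, which in characteristic $7$ means $e=4s^4$. It follows that
$$f^*(x)=4s(sx+3)^3+w(sx-1)^2,\qquad
f^*\Bigl(\frac{2x-s}{s^2}\Bigr)=\frac4{s^2}\,f(x),$$
and $(*)$ holds.
\fin

The hypotheses are unchanged when $\tau$ is replaced by $-\tau$, so it only
remains to list the excluded pairs. The equations $\tau^2-4q=-3$ and
$\tau^2-4q=-12$ amount to $7^n=z^2+z+1$ and $7^n=z^2+3$, with $z$ a positive
integer. For odd $n\geq3$, the first has only the solution $7^3=18^2+18+1$
(Nagell and Ljunggren; see [Lauter], \S4.1), and the second has none ([Cohn]).
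With $n=1$, this leaves $(7,5)$, $(343,37)$ and $(7,4)$. The third part of the
theorem is proved.

\head{Remark 2.3.2.}
For the corollary, consider the four integers $-m_q,\dots,-m_q+3$. If two of
them lie in the six classes modulo $12$, one of these two is prime to $7$.
Otherwise their residues are $9,10,11,0$ or $0,1,2,3$, and exactly one lies in
those classes. Should it be divisible by $7$, the next multiple of $3$ is among
the four integers and is $1$ or $2$ modulo $7$, hence a square. So the theorem
always applies to one of the four.

\section{Characteristic $3$}

In characteristic $3$, the discriminant of $x^3+\alpha x^2+\beta x+\gamma$ is
$\alpha^2\beta^2-\beta^3-\alpha^3\gamma$. For $m\neq0$, the polynomial $\Delta$
is thus a cubic in $t$, and $E'$ can be read off from it.

\subsection{The case of odd $n$}

\head{Proposition 3.1.}
{\it Let $q=3^n$, with $n$ odd.

$1)$ If $j(E)\notin\F_3$, then $E^3$ is realized.

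$2)$ If $n\geq7$, every $\tau$ prime to $3$ with $|\tau|\leq m_q$ is the trace of
such a curve $E$.
}

\pf
1) Since $j=j(E)\neq0$, the curve $E$ has an equation
$$E_c:\quad y^2=x^3+ax^2+c,\qquad ac\neq0,\qquad j=-a^3/c$$
([Silverman], Appendix A). We keep $a$ fixed. Suppose $m^2\neq0,a$, and put
$\alpha=a-m^2$. Then $P=x^3+\alpha x^2+mtx+c-t^2$, and
$$\Delta=-m^3t^3+a\alpha^2t^2-\alpha^3c=(\alpha/m)^6\,(X^3+aX^2+cr^3),$$
where $X=-m^3t/\alpha^2$ and $r=m^2/(m^2-a)$. Solving for $m^2$ and applying
Proposition 2.2, we obtain, for all $c\neq0$ and $r\neq0,1$ in $k$:
$$E_c^2\times E_{cr^3}\ \hbox{ is realized if }\ \frac{ar}{r-1}\
\hbox{ is a square.}$$
The same statement for the pair $(cr^3,1/r)$ reads:
$$E_{cr^3}^2\times E_c\ \hbox{ is realized if }\ \frac{a}{1-r}\
\hbox{ is a square.}$$

Define $r\in k$ by $r^3=j^{-2}$. Then $r$ is a square, and $r\neq1$ because
$j\neq\pm1$. The two fractions above have ratio $-r$, which is not a square, so
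one of them is a square. Finally, $cr^3=c^3/a^6$, so $E_{cr^3}$ is
$k$-isomorphic to the Frobenius conjugate $y^2=x^3+a^3x^2+c^3$ of $E$. Both
products are therefore isogenous to $E^3$.

\medskip

2) For this point Mestre quotes two Diophantine results from [Lauter]. We prove
them together by Skolem's method, which is suggested there, following Serre, for
one of the two.

By (a), choose $E$ of trace $\tau$ with endomorphism ring $\Z[\pi]$. Suppose
$j(E)\in\F_3$. As $E$ is ordinary, $j(E)=\pm1$, and up to a quadratic twist $E$
is defined over $\F_3$. So $\pi=\pm\varphi^n$, where $\varphi$ is an
endomorphism of norm $3$ and of trace $1$ or $2$. Consider the integers
$v_i=(\varphi^i-\bar\varphi^i)/(\varphi-\bar\varphi)$. The index of
$\Z[\varphi^n]$ in $\Z[\varphi]$ is $|v_n|$, so $v_n=\pm1$.

We have $\varphi^d=1+\lambda\bar\varphi$, where $(d,\lambda)=(4,5)$ for trace
$1$ and $(d,\lambda)=(2,-2)$ for trace $2$. For trace $1$, the case
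$n\equiv3\pmod4$ is impossible, as it gives $v_n\equiv v_3=-2\pmod5$. Thus in
both cases $n=1+dN$ with $N\geq2$. Expanding
$\varphi^n=\varphi(1+\lambda\bar\varphi)^N$ gives
$$v_n=1-3\sum_{i=2}^N\binom Ni\lambda^iv_{i-1}.$$
In particular $v_n\equiv1\pmod{\lambda^2}$, so $v_n=1$ and the sum vanishes. But
for $i\geq3$, the term of index $i$ divided by the term of index $2$ is
$$\binom{N-2}{i-2}\,v_{i-1}\,\frac{2\lambda^{i-2}}{i(i-1)},$$
which has positive valuation at the prime $|\lambda|$. The sum is therefore
nonzero, a contradiction.
\fin

Part 1) is the first part of the theorem. Taking $\tau=\pm m_q$ gives the curves
required for odd $n$ in the second part. Taking whichever of $-m_q$, $-m_q+1$ is
prime to $3$ gives the corollary.

\head{Remark 3.1.}
For $n=2i+1$ with $i\geq1$, the residue of $m_q=\lfloor3^i\sqrt{12}\rfloor$
modulo $3$ is the $i$-th ternary digit of $\sqrt{12}$ after the point. An
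irrational number has infinitely many nonzero digits, so $3\nmid m_q$ for
infinitely many odd $n$.

\subsection{The case of even $n$}

Write $q=q_0^2$ and work over $\F_{q_0}$. Take $m=1$ and $f=x^3+bx$, where $-b$
is a non-square of $\F_{q_0}$. Then $P=x^3-x^2+(b+t)x-t^2$, and
$$\Delta=(b+t)^2-(b+t)^3-t^2=f(-t)+b^2-b^3 .$$
Both $f$ and $\Delta$ are separable cubics. By Proposition 2.2, the curve
$C_{f,1}$ is non-hyperelliptic of genus $3$ and realizes $E^2\times E'$, where
$E'$ is the curve $y^2=\Delta(t)$.

The map $f$ is additive with trivial kernel on $\F_{q_0}$, so $f$ and $\Delta$
both permute $\F_{q_0}$. Hence $E$ and $E'$ have trace $0$, and the six
Frobenius eigenvalues of $C_{f,1}$ have square $-q_0$. Over $\F_q$ the curve
has $q+1+6q_0=q+1+3m_q$ points. This completes the proof of the theorem.

\bigskip

\noindent{\sc References.}

\medskip\noindent
[Auer-Top] R. Auer, J. Top, Some genus 3 curves with many points, {\it ANTS-V},
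Lecture Notes in Comput. Sci. 2369 (2002), 163--171.

\medskip\noindent
[Cohn] J. H. E. Cohn, The Diophantine equation $x^2+3=y^n$, {\it Glasgow Math.
J.} 35 (1993), 203--206.

\medskip\noindent
[Cou-Kam] J.-M. Couveignes, J.-G. Kammerer, The geometry of flex tangents to a
cubic curve and its parameterizations, arXiv:1101.3630.

\medskip\noindent
[Ibukiyama] T. Ibukiyama, On rational points of curves of genus 3 over finite
fields, {\it Tohoku Math. J.} 45 (1993), 311--329.

\medskip\noindent
[Kani-Rosen] E. Kani, M. Rosen, Idempotent relations and factors of Jacobians,
{\it Math. Ann.} 284 (1989), 307--327.

\medskip\noindent
[Lauter] K. Lauter, with an appendix by J.-P. Serre, The maximum or minimum
number of rational points on genus three curves over finite fields,
{\it Compositio Math.} 134 (2002), 87--111; arXiv:math/0104086.

\medskip\noindent
[Mestre] J.-F. Mestre, Courbes de genre $3$ avec $S_3$ comme groupe
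d'automorphismes, arXiv:1002.4751.

\medskip\noindent
[Na-Rit] E. Nart, C. Ritzenthaler, Genus 3 curves with many involutions and
application to maximal curves in characteristic 2, arXiv:0905.0546.

\medskip\noindent
[Ritzenthaler] C. Ritzenthaler, Optimal curves of genus 1, 2 and 3,
{\it Publ. Math. Besan\c con} (2011); arXiv:1101.5871.

\medskip\noindent
[Serre] J.-P. Serre, {\it Rational points on curves over finite fields}, Harvard
lectures, notes by F. Gouv\^ea, 1985.

\medskip\noindent
[Silverman] J. H. Silverman, {\it The arithmetic of elliptic curves}, Graduate
Texts in Mathematics 106, Springer.

\medskip\noindent
[Tate] J. Tate, Endomorphisms of abelian varieties over finite fields,
{\it Invent. Math.} 2 (1966), 134--144.

\medskip\noindent
[Top] J. Top, Descent by 3-isogeny and 3-rank of quadratic fields, in
{\it Advances in number theory}, Oxford University Press, 1993, 303--317.

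\medskip\noindent
[Waterhouse] W. C. Waterhouse, Abelian varieties over finite fields,
{\it Ann. Sci. \'Ecole Norm. Sup.} (4) 2 (1969), 521--560.

\end{document}
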